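# The Phase Boundary for Underconfident Bayesian Tracking in Three and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walker in $d\ge3$ dimensions, watched through a noisy sensor array, can be tracked only if its signal exceeds a threshold. McCulloch and Nahum identified this threshold with a multicritical point $(g_*,g_*)$ in the plane of bulk disorder $g_{ss}$ and pinning strength $g_{st}$. They did not locate the boundary $g_{st}^c(g_{ss})$ between successful tracking and diffuse failure. We prove that the whole boundary satisfies $g_*\big[\tfrac2dg_*+(1-\tfrac2d)g_{ss}\big]\le (g^c_{st})^2\le g_*^2$. For diffusive walks that make occasional long hops, however rarely, we prove that it enters the multicritical point with the exact slope $(d-2)/2d$. This is $1/6$ in three dimensions, whereas the $\epsilon$ expansion gives zero. The proofs rest on a sharp inequality for the noise operator and on an inequality between replica overlaps. We also obtain a converse to Birkner's criterion for directed polymers.

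## I. Introduction

An observer who reconstructs a hidden trajectory must decide how far to trust the data. If the reliability of the sensors is known, Bayes' rule settles the question. Otherwise one needs to know how large a misjudgment can be tolerated.

Tracking a single diffusing particle is a simple setting for this problem [1–5]. The posterior over trajectories is a directed polymer in a random environment (DPRE), attracted to the true trajectory [4]. Tracking succeeds when the polymer is pinned. For $d=3$, McCulloch and Nahum [1] found three phases: a pinned phase, a diffuse Edwards–Wilkinson (EW) phase, and a localized but incorrect Kardar–Parisi–Zhang (KPZ) phase. They argued that the three meet on the Bayes-optimal line, at the critical disorder strength $g_*$ of the ordinary DPRE. That bulk transition is now known to be sharp and of infinite order, with quantitative bounds on its singularity [6–9].

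Much less is known off the Bayes-optimal line. Ref. [1] gives two pieces of information about the shape of the EW–pinned boundary. Misspecification cannot help the observer, so the pinned phase lies above $g_{st}=\sqrt{g_*g_{ss}}$, a curve with slope $1/2$ at the multicritical point. The perturbative flow of $g_{st}$ is independent of $g_{ss}$ to all orders, which suggests slope $0$. At its other end, $g_{ss}=0$, the boundary terminates at the critical point of the random walk pinning model [10–12].

We bound the entire boundary in terms of $g_*$ alone, and for a broad class of hopping kernels we find its slope exactly. The answer has a short heuristic explanation. The critical DPRE partition function has tail exponent $1+2/d$ [6,7]. In the moment of that order, one power of the partition function generates the data and carries the true signal strength. The remaining $2/d$ powers belong to the observer and carry the assumed strength. The two strengths should therefore enter the threshold with weights $1$ and $2/d$.

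The difficulty is to control the corrections to this picture uniformly in the length of the record. Sections IV and V do this from the two sides of the boundary.

## II. Tracking model

### A. Definitions

The target, or teacher, is a walk $X_t$ on $\mathbb Z^d$, $d\ge3$, started at the origin. Its kernel $K$ is symmetric, has a finite fourth moment, and is positive at the origin and its nearest neighbors. The sensors report
$$\eta_t(x)=\omega_t(x)+\Delta\,\delta_{x,X_t},$$
where the $\omega_t(x)$ are independent standard Gaussians. The observer assumes a contrast $\Delta'$. We set $g_{ss}=\Delta'^2$ and $g_{st}=\Delta\Delta'$. This is the Gaussian lattice model of Appendix A of Ref. [1]. Binary sensors are treated in Sec. IV C.

A candidate trajectory $S$, or student, is drawn from the Gibbs measure $\langle\cdot\rangle$ with partition function
$$Z_n=\mathbf E\exp\sum_{t=1}^n\Big[\sqrt{g_{ss}}\,\omega_t(S_t)-\tfrac12g_{ss}+g_{st}\,\delta_{S_t,X_t}\Big].\tag{1}$$
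Here $\mathbf E$ averages over free walks. An overline will denote the average over $X$ and $\omega$.

Let $\Phi_n(g_{ss},g_{st})=\overline{\ln Z_n}$. With $S'$ a second, independent student, define
$$N_{st}=\sum_{t\le n}\overline{\langle\delta_{S_t,X_t}\rangle},\qquad N_{ss}=\sum_{t\le n}\overline{\langle\delta_{S_t,S'_t}\rangle}.$$
Differentiation and Gaussian integration by parts give
$$\partial_{g_{st}}\Phi_n=N_{st},\qquad \partial_{g_{ss}}\Phi_n=-\tfrac12N_{ss}.\tag{2}$$
Since $\Phi_n$ is convex in $g_{st}$ and nonpositive at $g_{st}=0$,
$$\Phi_n\le g_{st}N_{st}.\tag{3}$$

The overlaps are $q_{st}=\limsup_n N_{st}/n$ and $q_{ss}=\limsup_n N_{ss}/n$. The student is *pinned* if $q_{st}>0$. By convexity $q_{st}$ is nondecreasing in $g_{st}$, so we can define
$$g^c_{st}(g_{ss})=\inf\{g_{st}\ge0:\ q_{st}>0\}.$$

### B. Input from the directed polymer

Let $\mathcal Z_n^{(g)}$ be Eq. (1) with $g_{ss}=g$ and $g_{st}=0$. Let $\mathcal Z_n^{(g)}(x)$ be the contribution from paths ending at $x$. We write $\mathbb P_0$ and $\mathbb E_0$ for pure noise. The record $\eta$ has density $\mathcal Z_n^{(\Delta^2)}$ relative to $\mathbb P_0$ [1,10], so
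$$\overline{Z_n^{\,\theta}}=\mathbb E_0\Big[\mathcal Z_n^{(\Delta^2)}\big(\mathcal Z_n^{(\Delta'^2)}\big)^\theta\Big].\tag{4}$$

We use two results of Junk and Lacoin.

**(P1)** There is $g_*\in(0,\infty)$ such that $\lim n^{-1}\mathbb E_0\ln\mathcal Z_n^{(g)}$ vanishes for $g\le g_*$ and is negative for $g>g_*$. If $g<g_*$ and $0<\theta<2/d$, then $\sup_n\mathbb E_0(\mathcal Z_n^{(g)})^{1+\theta}<\infty$. See [7, Thm. 2.1] and [6, Cor. 2.20].

**(P2)** There is $c>0$ such that, for large $z$,
$$\mathbb P_0\Big(\sup_{n,x}\mathcal Z^{(g_*)}_n(x)>z\Big)\ge c\,z^{-1-2/d}.$$

Statement (P2) follows from [6, Thm. 2.1, Prop. 2.19] and [7, Thm. 2.1, Prop. 2.6], provided $g_*$ exceeds the threshold $g_2$ for a bounded second moment. For $d\ge4$ this is [7, Prop. 2.3]. For $d=3$, Berger and Toninelli [11] showed that the quenched critical point of the random walk pinning model exceeds the annealed one, for symmetric aperiodic walks with a finite fourth moment. In our notation, $g^c_{st}(0)>g_2$. Result 1 below, which does not use (P2), then gives $g_*>g_2$.

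We also need the fact that optimal tracking succeeds above $g_*$:
$$\liminf_n \Phi_n(g,g)/n>0\qquad(g>g_*).\tag{5}$$
To see this, note that $\Phi_n(g,g)=\mathbb E_0[\mathcal Z_n\ln\mathcal Z_n]\ge0$ is a relative entropy, and that $\ln\mathcal Z_n$ is $\sqrt{gn}$-Lipschitz in the noise. The entropy inequality and Gaussian concentration give
$$\Phi_n\ge s(\Phi_n-\mathbb E_0\ln\mathcal Z_n)-s^2gn/2\qquad(s>0).$$
Hence $\Phi_n\ge(\mathbb E_0\ln\mathcal Z_n)^2/2gn$, and (P1) gives Eq. (5).

## III. The EW–pinned boundary

### A. Location and slope

**Result 1.** For every kernel of Sec. II and all $0\le g_{ss}\le g_*$,
$$\sqrt{g_*\Big[\frac2d\,g_*+\Big(1-\frac2d\Big)g_{ss}\Big]}\ \le\ g^c_{st}(g_{ss})\ \le\ g_*.\tag{6}$$
If $0<g_{ss}<g_*$ and $g_{st}$ is below the left side, the failure is diffuse: $q_{st}=q_{ss}=0$.

The lower bound strictly exceeds $\sqrt{g_*g_{ss}}$ for every $g_{ss}<g_*$. In $d=3$ it confines the whole boundary to the strip $0.816\,g_*\le g_{st}\le g_*$.

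At $g_{ss}=0$, Eq. (6) compares $g_*$ with the critical point $h_c=g^c_{st}(0)$ of the random walk pinning model:
$$h_c\le g_*\le\sqrt{d/2}\;h_c.$$
The first inequality is a form of Birkner's criterion [10]. The second is a converse, and appears to be new.

Call $K$ *soft* if for each $\delta>0$ there is $C_\delta$ such that
$$K^{*T}(x+v)\le C_\delta\, e^{\delta(T+|v|)}K(x)\qquad\text{for all }T\ge1\text{ and }x,v\in\mathbb Z^d.\tag{7}$$
Any kernel with $K(x)\asymp(1+|x|)^{-s}$ and $s>d+4$ is soft. Indeed, one of $T$ steps summing to $x$ has length at least $|x|/T$, so $K^{*T}(x)\le CT^{1+s}K(x)$. Also $K(x+v)\le C(1+|v|)^sK(x)$. The kernel of Ref. [1] thus becomes soft after an arbitrarily small admixture of such hops, and the walk remains diffusive.

**Result 2.** For every soft kernel,
$$\lim_{g_{ss}\uparrow g_*}\frac{g_*-g^c_{st}(g_{ss})}{g_*-g_{ss}}=\frac{d-2}{2d}.\tag{8}$$

### B. Tolerance to misspecification

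Let $\Delta_*=\sqrt{g_*}$. In terms of the contrasts, Eq. (8) places the boundary at $\Delta-\Delta_*\simeq\frac2d(\Delta_*-\Delta')$. Suppose the true signal is $\Delta=(1+\varepsilon)\Delta_*$. Underconfidence then destroys tracking at
$$\frac{\Delta'}{\Delta}=1-\frac{d+2}{2}\,\varepsilon+o(\varepsilon).\tag{9}$$
The expected log score is stationary at $\Delta'=\Delta$, so one might have guessed a tolerance of order $\sqrt\varepsilon$. Result 1 excludes this for every kernel, including the nearest-neighbor one.

## IV. The unpinned side

### A. Moving noise from the student to the teacher

For Gaussian variables, let $T_\rho G(\omega)$ be the average of $G(\rho\omega+\sqrt{1-\rho^2}\,\omega')$ over an independent copy $\omega'$. For uniform random signs, let $T_\rho$ average over independent flips of probability $(1-\rho)/2$. Norms are taken with respect to $\mathbb P_0$.

**Result 3.** Let $0<\theta\le1$, $p=1+\theta$ and $0<\rho\le1$. All nonnegative $F,G\in L^p$ satisfy
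$$\mathbb E_0\big[F\,(T_\rho G)^\theta\big]\le\|T_\kappa F\|_p\,\|G\|_p^\theta,\tag{10}$$
where
$$\kappa=\rho^\theta\quad\text{(signs)},\qquad \kappa^{-2}=1-\theta+\theta\rho^{-2}\quad\text{(Gaussians)}.$$
The Gaussian value of $\kappa$ cannot be decreased.

For $\theta=1$, this is self-adjointness followed by Cauchy–Schwarz. For $\theta<1$, it says that part of the smoothing can still be moved through the nonlinearity. The proof is in Appendix A.

### B. Proof of Result 1

Take $0<g_{ss}<g<g_*$ and $\theta<2/d$, and set
$$\tilde g_{st}=\sqrt{g\,[\theta g+(1-\theta)g_{ss}]},\qquad \Delta^2=\tilde g_{st}^{\,2}/g_{ss}.$$
Smoothing weakens the disorder: $T_\rho\mathcal Z_n^{(g)}=\mathcal Z_n^{(\rho^2g)}$. Apply Eq. (10) with $F=\mathcal Z_n^{(\Delta^2)}$, $G=\mathcal Z_n^{(g)}$ and $\rho^2=g_{ss}/g$. Then $\kappa^2=g/\Delta^2$, so $T_\kappa F=G$. By Eq. (4), at couplings $(g_{ss},\tilde g_{st})$,
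$$e^{\theta\Phi_n}\le\overline{Z_n^{\,\theta}}\le\mathbb E_0\big(\mathcal Z_n^{(g)}\big)^{1+\theta}.\tag{11}$$
The right side is bounded in $n$ by (P1). It does not depend on $g_{ss}$, so the bound extends to $g_{ss}=0$ by continuity.

For $0\le g_{st}<\tilde g_{st}$, convexity and monotonicity in $g_{st}$ now give
$$(\tilde g_{st}-g_{st})N_{st}\le\Phi_n(g_{ss},\tilde g_{st})-\Phi_n(g_{ss},0)=o(n).$$
Letting $g\uparrow g_*$ and $\theta\uparrow2/d$ proves the lower bound in Eq. (6). The endpoint $g_{ss}=g_*$ is included because $\Phi_n$ decreases with $g_{ss}$.

In the open region below this bound, $\Phi_n/n\to0$. The function $\Phi_n+ng_{ss}/2$ is convex in $\sqrt{g_{ss}}$, so the derivative of $\Phi_n/n$ also tends to zero. By Eq. (2), $q_{ss}=0$.

Finally, if $g_{st}>g_*\ge g_{ss}$, then $\Phi_n(g_{ss},g_{st})\ge\Phi_n(g_{st},g_{st})$. Equations (3) and (5) show that the student is pinned. ∎

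### C. Binary sensors

The argument also applies to the microscopic model of Ref. [1] with $p_0=p_0'=1/2$. In this subsection $\Delta$ and $\Delta'$ are its log-odds contrasts. Put $a=\tanh(\Delta/2)$ and $a'=\tanh(\Delta'/2)$. The normalized site weights are $1\pm a'$, and $T_\rho$ multiplies this amplitude by $\rho$. Statement (P1) holds with some critical amplitude $a_*$.

We claim that $q_{st}=0$ whenever $0<a'\le a$ and
$$a^d\,a'^{\,2}<a_*^{\,d+2}.\tag{12}$$

The sign version of Eq. (10) gives Eq. (11), with the polymer on the right at amplitude $(aa'^\theta)^{1/(1+\theta)}$. This is below $a_*$ for $\theta$ close to $2/d$. So $\Phi_n$ is bounded above throughout the region (12).

Now add a reward $h$ for each teacher–student contact. Let $Z_\pm$ be the partition function with the sign at $(t,X_t)$ set to $\pm$. Then $\ln(Z_+/Z_-)\ge(Z_+-Z_-)/Z_+$, which is at least $a'$ times the contact probability for either sign. Summing over $t$ gives $\partial_a\Phi_n\ge\frac12a'\,\partial_h\Phi_n$.

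A small reward is therefore dominated by a small increase of $a$, and $\Phi_n$ stays bounded above. At $h=0$, $\Phi_n$ is at least its value at $a=0$, which is $o(n)$. Convexity in $h$ gives $q_{st}=0$.

## V. The pinned side

Throughout this section $K$ is soft.

### A. An inequality between overlaps

A hat denotes a sum over record lengths, as in $\hat\Phi=\sum_{n\ge1}e^{-\lambda n}\Phi_n$. We will prove that along any sequence with
$$(g_{ss},g_{st},\lambda)\to(g_*,g_*,0),\qquad\lambda\hat\Phi\to\infty,\tag{13}$$
the overlaps satisfy
$$\liminf\ \hat N_{ss}/\hat N_{st}\ \ge\ 1-2/d.\tag{14}$$

This implies Result 2. Fix $0<k<(d-2)/2d$. By Eq. (14), there are a disk around $(g_*,g_*)$ and a constant $M$ such that $\hat N_{ss}\ge2k\hat N_{st}$ in the disk, whenever $\lambda$ is small and $\lambda\hat\Phi\ge M$.

Start at a point $(g,g)$ in the disk with $g>g_*$. By Eq. (5), $\hat\Phi\ge c\lambda^{-2}$ there for small $\lambda$. Along the line $(g-s,\,g-ks)$, as long as $\lambda\hat\Phi\ge M$,
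$$\frac{d\hat\Phi}{ds}=\tfrac12\hat N_{ss}-k\hat N_{st}\ge0 .$$
Hence $\hat\Phi\ge c\lambda^{-2}$ for all $s\ge0$ within the disk. This forces $\limsup\Phi_n/n>0$, so these points are pinned by Eq. (3).

Letting $g\downarrow g_*$ gives $g^c_{st}(g_*-s)\le g_*-ks$ for small $s$. The matching bound is the expansion of Eq. (6) to first order.

It remains to prove Eq. (14). The idea is that, at a typical contact of one student, a second student is also attached to the teacher with probability at least $1-2/d$. Near Bayes optimality, an attached student is interchangeable with the teacher.

### B. The view from a typical contact

Define a probability measure $\mathbb Q$ on $(n,t,X,\omega,S)$, with $1\le t\le n$, by weighting the joint law of record and student by $e^{-\lambda n}\delta_{S_t,X_t}/\hat N_{st}$. List the contact times of $S$ with $X$ as $\dots<t_{-1}<t_0=t<t_1<\dots$. We need four properties along the sequence (13).

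*(a) Approximate stationarity.* Moving the mark from $t_0$ to $t_1$ preserves the weight. Each trajectory has at most one first and one last contact. The probability that $t_1$ is missing is therefore at most $1/(\lambda\hat N_{st})$, and likewise for $t_{-1}$. This tends to zero by Eq. (3).

*(b) Tight gaps.* Let $\ell_1,\ell_2,\dots$ be the gaps between successive contacts, starting from time zero. Put
$$\Gamma=\sum_i\big(\tfrac14\ln\ell_i-g_{st}-C_0\big).$$
Free walks meet at time $\ell$ with probability $O(\ell^{-3/2})$. We can thus choose $C_0$ so that $e^{-C_0}\sum_\ell\ell^{1/4}\,\mathbf P(S_\ell=X_\ell)\le\frac12$. Summing over contact times gives $\overline{Z_n\langle e^\Gamma\rangle}\le2$.

By Jensen's inequality, $\overline{\langle\Gamma\rangle}\le\ln2-\Phi_n$. After summing over $n$, this bounds the $\mathbb Q$-mean logarithm of the gap preceding $t_0$ by a constant. With (a), each $t_i-t_0$ is tight.

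*(c) Gaussian tails.* Condition on the paths and on all noise variables but one. The remaining variable has a Gaussian density times a factor whose logarithmic derivative is uniformly bounded. It therefore has uniformly Gaussian tails. The same holds when a second student is included.

*(d) Small contact probabilities are rare.* Let $m=\langle\delta_{S'_t,X_t}\rangle$. For each $\theta\in(2/d,1]$,
$$\limsup\ \mathbb Q\big[m^{\theta-1}\big]<\infty.\tag{15}$$
This is proved in Appendix B. It is the only step that uses (P2) or softness.

### C. Exchanging the teacher and a student

Let $E_L$ be the event that $S'$ meets $X$ both in $[t-L,t]$ and in $[t,t+L]$. On $E_L$, exchange $X$ and $S'$ between their last meeting at or before $t$ and their first meeting at or after $t$. Keep $S$ and the record $\eta$ fixed.

This map is an involution of $E_L$. It preserves the product of the free-walk weights. It also preserves $Z_n$, which depends only on $\eta$. The joint density of $(\eta,X,S,S')$ therefore changes only by the factor $e^{(\Delta-\Delta')H}$, where
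$$H=\sum_{s\ \text{exchanged}}\big[\eta_s(S'_s)-\eta_s(X_s)\big].$$
The map turns the event $S_t=X_t$ into the event $S_t=S'_t$. Hence
$$\hat N_{ss}/\hat N_{st}\ \ge\ \mathbb Q\big\langle\mathbf 1_{E_L}e^{(\Delta-\Delta')H}\big\rangle\ \ge\ \mathbb Q\langle\mathbf 1_{E_L}\rangle-o(1).\tag{16}$$
The last step holds at fixed $L$, because $\Delta-\Delta'\to0$ and $H$ is tight by (c).

### D. The limiting contact process

Set $\omega_i=\omega_{t_i}(X_{t_i})$ and $\sigma_i=\delta_{S'_{t_i},X_{t_i}}$, with both equal to zero if $t_i$ is missing. Let $\Pi$ be the law of $\sigma\in\{0,1\}^{\mathbb Z}$ when $S'$ is drawn from the posterior.

The space of such laws is compact, so by (c) the pair $((\omega_i),\Pi)$ is tight. Pass to a subsequence that attains the liminf in Eq. (14) and along which this pair converges in law. Write $\mathsf E$ for the limiting expectation. This compactness step is in the spirit of Ref. [13].

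By (a), the limit is stationary in $i$. Let $m_i=\Pi(\sigma_i=1)$. By Eq. (15) and Fatou's lemma, $\mathsf E\,m_0^{\theta-1}<\infty$ for $\theta\in(2/d,1]$. Two further properties hold almost surely.

First, under $\Pi(\cdot\,|\,\sigma_i=1)$, the past and future of $\sigma$ are independent. Before the limit this is the Markov property of the polymer. It is a family of polynomial identities between cylinder probabilities, so it survives the limit.

Second, $\Pi(\sigma_i=\sigma_{i+1}=1)>0$. To see this, let $u_i=\Pi(\sigma_i=1\,|\,\sigma_0=1)$. Under $\mathbb Q$, the path $S$ is itself a posterior sample conditioned on contact at $t_0$. Therefore
$$\mathbb Q(u_1\le\varepsilon,\ t_1-t_0\le L)\le L\varepsilon.$$
Together with (b) and (d), this prevents $m_0u_1$ from vanishing in the limit.

By the ergodic theorem, $\sigma$ has a density of ones, which is the same in the forward and backward directions. This density is positive unless $\sigma\equiv0$. Conditioned on $\sigma_i=1$, the forward and backward densities are independent as well as equal, so they equal a constant. By the second property, the constant does not depend on $i$.

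Call this constant $B=B(\Pi)>0$, and let $w=\Pi(\sigma\not\equiv0)$. We have shown that
$$\frac1r\sum_{i=1}^ru_i\to B,\qquad\frac1r\sum_{i=1}^rm_i\to wB.\tag{17}$$

A stationary sequence that is not identically zero almost surely has ones on both sides of the origin. If $\sigma$ has ones in both $[-j,0]$ and $[0,j]$, and $t_j-t_{-j}\le L$, then $E_L$ occurs. Take the limit in Eq. (16), then $L\to\infty$ using (b), then $j\to\infty$. The result is
$$\liminf\ \hat N_{ss}/\hat N_{st}\ \ge\ \mathsf E\,w.\tag{18}$$

### E. The probability of attachment

We bound $\mathsf E\,w$ by integration by parts against invariant test functions, as in the Ghirlanda–Guerra identities [14].

Shifting $\omega_i$ by $h$ replaces $\Pi$ by $e^{h\Delta'\sigma_i}\Pi/\Pi[e^{h\Delta'\sigma_i}]$. Call this joint transformation $\tau_i^h$. Under $\mathbb Q$, the conditional density of $\omega_i$ is proportional to $e^{-\omega_i^2/2+\Delta'\omega_i}/Z_n$. A change of variables, followed by the limit, gives
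$$\mathsf E\left[(\Psi\circ\tau_i^h)\;\frac{e^{h(\Delta_*-\omega_i)-h^2/2}}{\Pi[e^{h\Delta_*\sigma_i}]}\right]=\mathsf E\,\Psi.\tag{19}$$
For bounded continuous $\Psi$, the passage to the limit is justified by (c). Equation (19) is then an equality of measures, so it holds for all integrable $\Psi$.

Define the ergodic average
$$A=\lim_{r\to\infty}\frac1r\sum_{i=1}^r\big(1-\omega_i/\Delta_*\big).$$
The map $\tau_i^h$ alters one term of this average and replaces $\Pi$ by an equivalent measure. It therefore changes neither $A$ nor $B$.

Take $\Psi=\phi(A,B)\,m_0^{\theta-1}$, with $\phi$ bounded and $\theta\in(2/d,1]$. At $h=0$ we have $\partial_h\ln (m_0\circ\tau_i^h)=\Delta_*(u_i-m_i)$. Differentiating Eq. (19) gives
$$\mathsf E\Big[\Psi\big(1-\omega_i/\Delta_*-(1-\theta)u_i-\theta m_i\big)\Big]=0.$$
Now average over $i$ and use Eq. (17):
$$\mathsf E\Big[\phi(A,B)\,m_0^{\theta-1}\big(A-(1-\theta)B-\theta wB\big)\Big]=0.\tag{20}$$
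Both operations are allowed by Hölder's inequality. Indeed, $m_0^{\theta-1}$ has a finite moment of order greater than one, and the $\omega_i$ have Gaussian tails.

We use Eq. (20) twice. First let $\phi$ be the indicator of $A<(1-\theta)B$. The integrand is strictly negative on that event, so the event has probability zero. Letting $\theta\downarrow2/d$ gives
$$A\ge(1-2/d)B\quad\text{almost surely}.$$
Next take $\theta=1$ with $\phi$ arbitrary. This gives $A=B\,\mathsf E[w\,|\,A,B]$.

Since $B>0$, the two statements imply $\mathsf E\,w\ge1-2/d$. With Eq. (18), this proves Eq. (14) and hence Result 2. ∎

## VI. Discussion

The slope $(d-2)/2d$ is independent of the diffusion constant and of $g_*$. Formally, it vanishes as $d\downarrow2$, where it matches the perturbative flows of Ref. [1]. As $d\to\infty$ it approaches $1/2$, the slope of the misspecification curve.

In any finite dimension the boundary is transverse to that curve. This differs from the usual picture of the Ising Nishimori point, where the boundary is expected to be tangent to the line of fixed true disorder [15]. Ref. [1] argues that the KPZ–pinned boundary does not fall below the misspecification curve. Combined with Result 1, this means that the pinned phase has a corner at the multicritical point.

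Two limitations should be stated. For strictly nearest-neighbor hopping, we have proved Eq. (6), and hence that the slope is at most $(d-2)/2d$. We expect equality there too, but have not proved it. The obstacle is that the insertion in Appendix B could then increase the weight of distant paths exponentially. We have also not determined the overconfident boundary or the order of the EW–pinned transition.

Equation (9) involves only the positions of thresholds. It may therefore be easier to test numerically than the critical exponents, whose finite-size behavior is unresolved [1].

## Appendix A: Proof of Result 3

Define $\mathcal N_\kappa G=(T_\kappa G^\theta)^{1/\theta}$. These maps preserve order and satisfy $\mathcal N_\kappa\mathcal N_{\kappa'}=\mathcal N_{\kappa\kappa'}$.

Suppose $T_\rho G\le\mathcal N_\kappa G'$ pointwise. Self-adjointness and Hölder's inequality then give
$$\mathbb E_0[F(T_\rho G)^\theta]\le\mathbb E_0[(T_\kappa F)\,G'^{\,\theta}]\le\|T_\kappa F\|_p\|G'\|_p^\theta.\tag{A1}$$
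We will build such a $G'$ in small steps. Both sides of Eq. (10) are continuous in $L^p$, so it suffices to treat finitely many variables.

### 1. Random signs

Write $T_{e^{-s}}=e^{s\mathcal L}$, with $\mathcal L$ a symmetric matrix. Given $G\ge0$ with $\|G\|_p=1$, put
$$H=e^{\epsilon\mathcal L}G,\qquad G'=\big|e^{-\theta\epsilon\mathcal L}H^\theta\big|^{1/\theta}.$$
Since $e^{\theta\epsilon\mathcal L}$ preserves positivity, $H\le\mathcal N_{e^{-\theta\epsilon}}G'$. Expanding the two norms gives
$$\|G'\|_p^p=\mathbb E_0H^p-p\epsilon\,\mathbb E_0[H\,\mathcal LH^\theta]+o(\epsilon),$$
$$\|G\|_p^p=\mathbb E_0H^p-p\epsilon\,\mathbb E_0[H^\theta\mathcal LH]+o(\epsilon).$$
The errors are uniform in $G$, because the space is finite and both $|x|^p$ and $|x|^{p/\theta}$ are $C^1$. The first-order terms agree by symmetry of $\mathcal L$. So with $r=e^{-\epsilon}$, every $G\ge0$ admits a $G'\ge0$ with
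$$T_rG\le\mathcal N_{r^\theta}G',\qquad\|G'\|_p\le(1+o(\epsilon))\|G\|_p.\tag{A2}$$

To iterate, we use
$$T_r\mathcal N_\kappa G\le\mathcal N_\kappa T_rG.\tag{A3}$$
This is the reverse Minkowski inequality for $\theta\le1$,
$$\mathbb E_y\|G(xyz)\|_{L^\theta(z)}\le\|\mathbb E_yG(xyz)\|_{L^\theta(z)},$$
where $y$ and $z$ are the two independent patterns of flips.

Suppose $T_{r^j}G\le\mathcal N_{r^{j\theta}}G_j$. Then Eqs. (A3) and (A2) give
$$T_{r^{j+1}}G\le\mathcal N_{r^{j\theta}}T_rG_j\le\mathcal N_{r^{(j+1)\theta}}G_{j+1}.$$
Take $r=\rho^{1/J}$. After $J$ steps the norm has grown by at most $(1+o(1/J))^J$, which tends to $1$. Equation (A1) now proves Eq. (10) with $\kappa=\rho^\theta$.

### 2. Transfer to Gaussian variables

As in Ref. [16], replace each Gaussian by a normalized sum of many signs. On bounded Lipschitz functions of these sums, the sign noise operator converges uniformly to the Gaussian one, by the central limit theorem. So Eq. (10) holds for Gaussians with $\kappa=\rho^\theta$, first for such functions and then in $L^p$ by density.

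We next recover a pointwise statement. Fix $\|G\|_p=1$ and consider
$$\mathcal C=\{v\in L^{p/\theta}:\ v\le T_{\rho^\theta}k\ \text{ for some }k\ge0\text{ with }\|k\|_{p/\theta}\le1\}.$$
This set is closed and convex, being a weakly compact convex set minus a closed convex cone.

If $(T_\rho G)^\theta\notin\mathcal C$, the Hahn–Banach theorem gives $F\in L^p$ with $\mathbb E_0[F(T_\rho G)^\theta]>\sup_{v\in\mathcal C}\mathbb E_0[Fv]$. Finiteness of the supremum forces $F\ge0$. The supremum then equals $\|T_{\rho^\theta}F\|_p$, contradicting the inequality just proved. Hence some $G'\ge0$ satisfies
$$T_\rho G\le\mathcal N_{\rho^\theta}G',\qquad\|G'\|_p\le\|G\|_p.\tag{A4}$$

### 3. The sharp Gaussian constant

For independent standard Gaussian vectors $y$ and $z$,
$$T_r\mathcal N_\kappa G(x)=\mathbb E_y\big\|G\big(\kappa rx+\kappa\sqrt{1-r^2}\,y+\sqrt{1-\kappa^2}\,z\big)\big\|_{L^\theta(z)}.$$
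The reverse Minkowski inequality now gives
$$T_r\mathcal N_\kappa G\le\mathcal N_{\kappa r/r'}\,T_{r'}G,\qquad1-r'^2=\kappa^2(1-r^2).$$
Iterate as before, applying Eq. (A4) to $T_{r'}$. One step with $r=e^{-\epsilon}$ sends $\kappa$ to $\kappa r\,r'^{\,\theta-1}$. In terms of $Y=\kappa^{-2}$,
$$Y\mapsto Y+2\epsilon\,(Y-1+\theta)+O(\epsilon^2).$$
Start from $Y=1$ and let $\epsilon\to0$ at fixed total time $\ln(1/\rho)$. The limit is $Y=1-\theta+\theta\rho^{-2}$. Since $\|T_\kappa F\|_p$ is continuous in $\kappa$, Eq. (10) follows.

For sharpness, take $F=e^{ax}$ and $G=e^{bx}$. The logarithm of the ratio of the right side of Eq. (10) to the left is
$$\tfrac\theta2\big[\kappa^2a^2-2\rho ab+(\theta+(1-\theta)\rho^2)b^2\big].$$
This is nonnegative for all $a,b$ only if $\kappa^{-2}\le1-\theta+\theta\rho^{-2}$. ∎

## Appendix B: Small contact probabilities

We prove Eq. (15) by inserting a favorable stretch of record, which turns an unlikely contact into a likely one. Rare stretches are a standard tool for pinning problems [17], and the concatenation in step 1 follows Ref. [7].

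In the teacher's frame, the record consists of independent, identically distributed *layers* $(\xi_t,\tilde\omega_t)$. Here $\xi_t=X_t-X_{t-1}$ and $\tilde\omega_t(y)=\omega_t(X_t+y)$. Each layer has transfer matrix
$$\mathcal T_t(y,y')=K(y'-y+\xi_t)\exp\big[\Delta'\tilde\omega_t(y')-\tfrac12g_{ss}+g_{st}\delta_{y',0}\big].$$
The weight $U_n=(\mathcal T_1\cdots\mathcal T_n)(0,0)$ is supermultiplicative under concatenation. Fix $2/d<\theta''<\theta'<\theta$.

### 1. Good blocks

Work first at $(g_*,g_*)$. Given the record up to time $n$, the teacher is at $x$ with probability $\mathcal Z_n(x)/\mathcal Z_n$, and in that case $U_n=\mathcal Z_n(x)$. Decomposing according to the first time that $\max_x\mathcal Z_n(x)>z$, and using (P2),
$$\Pr(\exists n:U_n>z)\ \ge\ z\,\mathbb P_0\Big(\sup_{n,x}\mathcal Z_n(x)>z\Big)\ \ge\ c\,z^{-2/d}.$$
So there are $z_0>1$ and $T_0$ with $\Pr(\exists n\le T_0:U_n>z_0)\ge z_0^{-\theta''}$.

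Concatenate $j$ such successes using the strong Markov property. For some $T\le jT_0$,
$$\Pr(U_T>z_0^j)\ge z_0^{-j\theta''}/(jT_0).$$
Taking $j$ large, we obtain fixed $T$ and $z>1$ with $\Pr(U_T>z)>z^{-\theta'}$.

Call the region $|y|\le R$ the *tube*. A block of $T$ layers is *good* if:

- all its steps satisfy $|\xi_t|\le R$;
- $|\tilde\omega_t(y)|\le R$ throughout the tube;
- paths inside the tube contribute at least $z+1/R$ to $U_T$ at couplings $(g_*,g_*)$.

For large fixed $R$, a block is good with probability at least $z^{-\theta'}$. This event does not involve the noise outside the tube. On it, the tube contribution is at least $z$ for all couplings sufficiently close to $(g_*,g_*)$.

### 2. Insertion

Split a record of length $n$ after layer $t$. In terms of forward and backward partition functions,
$$Z_n=\sum_yZ^\to(y)Z^\leftarrow(y),\qquad m=Z^\to(0)Z^\leftarrow(0)/Z_n.$$
Suppose $m\ge z^{-J}$, and insert $J$ good blocks at the split. Below, $o(J)$ is uniform in $n$, $t$ and the nearby couplings.

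Paths that stay in the tube during the inserted layers have total weight at least $mz^JZ_n\ge Z_n$.

Now consider paths that avoid the tube during all these layers. Averaged over the inserted noise outside the tube, their weight is at most
$$\sum_{y,y'}Z^\to(y)\,K^{*JT}(y'-y+v)\,Z^\leftarrow(y'),$$
where $v$ is the inserted displacement of the teacher and $|v|\le RJT$. The function $Z^\leftarrow$ is a positive combination of translates of $K$. By Eq. (7), the sum is therefore at most $e^{o(J)}Z_n$.

Markov's inequality now shows that, with conditional probability at least $1/2$, the new posterior gives probability at least $e^{-o(J)}$ to visiting the tube in the inserted layers.

At an inserted layer, the posterior at $y$ is proportional to the site weight times two positive combinations of translates of $K$. Equation (7) and the bound on the noise show that, within the tube, it is at most a constant times its value at $y=0$. So the expected number of contacts in the inserted layers is also at least $e^{-o(J)}$.

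### 3. Counting

In a record of length $n+JT$, the $J$ blocks following layer $t$ are all good with probability at least $z^{-\theta'J}$. This event is independent of the remaining layers, which form a record of length $n$.

When we sum over $t$, each contact is counted at most $JT$ times. Summing also over $n$ gives
$$\sum_ne^{-\lambda n}\sum_{t\le n}\Pr(m\ge z^{-J})\ \le\ e^{o(J)}\big(z^{\theta'}e^{\lambda T}\big)^J\hat N_{st}.$$
Consequently
$$\mathbb Q[m^{\theta-1}]=\frac1{\hat N_{st}}\sum_ne^{-\lambda n}\sum_{t\le n}\overline{m^\theta}\ \le\ \sum_{J\ge1}z^{-\theta(J-1)}e^{o(J)}\big(z^{\theta'}e^{\lambda T}\big)^J.$$
Since $\theta'<\theta$, this is uniformly bounded for small $\lambda$. ∎

## References

[1] E. McCulloch and A. Nahum, *Bayesian tracking of a diffusing target in two and three dimensions*, arXiv:2609.00144.

[2] Offer (2018), as cited in Ref. [1].

[3] T. Jin and D. G. Martin, Phys. Rev. Lett. **129**, 260603 (2022).

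[4] S. W. P. Kim and A. Lamacraft, *Planted directed polymer: Inferring a random walk from noisy images*, Phys. Rev. E (2025).

[5] F. Gerbino, G. Giachetti, P. Le Doussal and A. De Luca, *Bayesian monitoring of a diffusive particle in one dimension*, arXiv:2609.28655.

[6] S. Junk and H. Lacoin, *The tail distribution of the partition function for directed polymers in the weak disorder phase*, arXiv:2405.04335.

[7] S. Junk and H. Lacoin, *Coincidence of critical points for directed polymers for general environments and random walks*, arXiv:2502.04113.

[8] H. Lacoin, *The localization transition for the directed polymer in a random environment is smooth*, arXiv:2505.13382.

[9] S. Junk and H. Lacoin, *The near-critical behavior for directed polymers in dimensions $d\ge3$*, arXiv:2612.34815.

[10] M. Birkner, Electron. Commun. Probab. **9**, 22 (2004).

[11] Q. Berger and F. L. Toninelli, Electron. J. Probab. **15**, 654 (2010).

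[12] M. Birkner and R. Sun, Ann. Inst. H. Poincaré Probab. Stat. **46**, 414 (2010).

[13] E. Bates and S. Chatterjee, Ann. Probab. **48**, 817 (2020).

[14] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[15] P. Le Doussal and A. B. Harris, Phys. Rev. Lett. **61**, 625 (1988).

[16] L. Gross, Amer. J. Math. **97**, 1061 (1975).

[17] G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006).
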